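\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\invlim}{\varprojlim}
\newcommand{\dirlim}{\varinjlim}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title[The finite dual via Cramer's rule]{The Azumaya decomposition of the finite dual coalgebra via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a prime affine algebra over an algebraically closed field, finitely generated as a module over its center. Reyes showed that the finite dual of $R$ is the direct sum of a formal neighborhood of the non-regular points and a matrix coalgebra tensored with the distributions on the Azumaya locus. We give a short elementary proof of this theorem under the same hypotheses. One application of Cramer's rule takes the place of the Artin-Procesi theorem and the theory of the Azumaya locus. No Brauer groups, traces, or existence theorems for central polynomials are needed.
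\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Prologue: a coalgebra in place of a spectrum}

The finite dual coalgebra $A^\circ$ of Heyneman and Sweedler~\cite{HS} consists of the matrix coefficients of all finite-dimensional representations of an algebra $A$. When $A$ is commutative and affine, it records the closed points of $\Spec A$ together with their infinitesimal neighborhoods~\cite{Tak}. Reyes~\cite{Rey} has proposed it as a functorial replacement for the maximal spectrum of a noncommutative algebra with many such representations.

To use this proposal one must be able to compute the coalgebra. The main structure theorem of that paper~\cite[Theorem~4.3]{Rey} concerns a prime affine algebra $R$ of PI~degree $d$ over an algebraically closed field, with $R$ finite over its center~$Z$. It states that
\begin{equation}\label{eq:main}
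R^\circ \cong \dirlim_{i \geq 1} \, (R/N^i)^\circ \oplus \bigl(\M^d \otimes \Dist(U_R)\bigr).
\end{equation}
Here $N$ is the intersection of the non-regular maximal ideals, $\M^d$ is the dual of the $d \times d$ matrix algebra, and $\Dist(U_R)$ is the coalgebra of distributions on the open subscheme of $\Spec Z$ where $N \cap Z$ does not vanish. For Azumaya algebras, a version of this appears in work of Le~Bruyn~\cite[Example~2]{LB}.

\subsection{Replacing PI theory with a determinant}

The proof of~\eqref{eq:main} in~\cite{Rey} draws on three groups of results:
\begin{enumerate}[label=(\roman*)]
\item the equivalent descriptions of the Azumaya locus~\cite[Section~3]{BG97}, which rest on the Artin-Procesi theorem~\cite{Art, Pro};
\item facts about non-regular primes and their contractions~\cite[III.1.2, III.1.5]{BG02}, which match that locus with the closed points of $U_R$;
\item the Auslander-Goldman theory of the Brauer group of a complete local ring~\cite{AG}, which splits the completion of $R$ at each such point.
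\end{enumerate}
We use none of them. It is classical that~(iii) can be exchanged here for the lifting of an idempotent. That idea goes back to Azumaya~\cite{Azu}, and Brown and Gordon~\cite[2.5]{BGor} give a finite-dimensional version in the present setting. The real difficulty lies in~(i) and~(ii): from a single quotient $R/M \cong \M_d(k)$, one must extract enough central elements to make $R$ free over $Z$ near $M \cap Z$.

The short proofs of the Artin-Procesi theorem obtain such elements from central polynomials; see Rowen~\cite{Row} and especially Amitsur~\cite{Ami}, who expresses linear dependence by means of an alternating central polynomial. Amitsur's argument is the closest predecessor of ours. It requires a separate proof that central polynomials exist, such as those in~\cite{Raz, Kha, Bra}.

Our simplification is to start from an alternating map $D$ that need not be central, and so can be written down at once. It is a variant of the Capelli polynomial. As is familiar from the work of Razmyslov and Amitsur, such a map has the form $D = \det(-)\,w$ for a fixed element $w$. Cramer's rule for the vectors $wx_1, \dots, wx_{d^2}$ then places a factor of $w$ beside each determinant on its right-hand side, turning that determinant into a value of $D$. The resulting one-line identity~\eqref{eq:key} provides the central elements needed for~(i), and it shows that they lie in $N$, which gives~(ii).

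\subsection{Outline of the paper}

Section~\ref{sec:center} fixes notation and splits the finite dual over the points of the center. Section~\ref{sec:azumaya} contains the determinant argument, followed by the proof of~\eqref{eq:main} as Theorem~\ref{thm:main}. We finish by checking that the closed points of $U_R$ form the usual Azumaya locus.

\section{The finite dual over the center}\label{sec:center}

This section collects the definitions and the routine part of the proof. Throughout, $k$ is an algebraically closed field of any characteristic, algebras are unital, and $\otimes$ means $\otimes_k$.

\subsection{Reminder on finite duals and distributions}

For an algebra $A$, let $\F(A)$ be the set of ideals of finite codimension. The \emph{finite dual} is the directed union of finite-dimensional coalgebras
\[
A^\circ = \bigcup_{I \in \F(A)} (A/I)^* \subseteq A^*.
\]
For any ideal $L$, we identify $(A/L)^\circ$ with the union of those $(A/I)^*$ for which $I \supseteq L$. We write $\M^d = \M_d(k)^*$. The \emph{coalgebra of distributions} on a $k$-scheme $X$ is
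\[
\Dist(X) = \dirlim_S \Gamma(S, \mathcal{O}_S)^*,
\]
where $S$ runs over the closed subschemes of $X$ that are finite over $k$.

\subsection{Prime algebras finite over their center}

From now on we fix an algebra $R$ subject to the following hypothesis:
\begin{itemize}
\item[(\textbf{H})] $R$ is prime and affine, and is finitely generated as a module over its center~$Z$.
\end{itemize}
We need two standard consequences.

First, $Z$ is affine by the Artin-Tate Lemma~\cite[13.9.10]{MR}, so the algebras $R/\m^i R$ with $\m \in \Max Z$ are finite-dimensional. If $M$ is a maximal ideal of $R$, then the center of $R/M$ is a field that is a finite $Z$-module, and it equals $k$ by the Nullstellensatz. Thus $R/M$ is a matrix algebra over $k$, on which $Z$ acts by scalars. Each $\m \in \Max Z$ has the form $M \cap Z$ for some such $M$, since $\m R \neq R$ by Nakayama's Lemma.

Second, because $R$ is prime, $Z$ is a domain and $R$ is torsion-free over it. Let $K$ be the fraction field of $Z$. Then $R$ is a subring of the central simple $K$-algebra $Q = R \otimes_Z K$, and $R \cap K = Z$. The \emph{PI~degree} $d$ of $R$ is defined by
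\[
n := \dim_K Q = d^2.
\]

A maximal ideal $M$ of $R$ is \emph{regular} if $R/M$ also has PI~degree $d$. This means that $R/M \cong \M_d(k)$, or equivalently that $\dim_k R/M = n$. Let $N$ be the intersection of the non-regular maximal ideals, with $N = R$ if there are none. The \emph{Azumaya subscheme} of~\cite{Rey} is the open subscheme
\[
U_R = \{\mathfrak{p} \in \Spec Z \mid N \cap Z \not\subseteq \mathfrak{p}\}.
\]

For each $\m \in \Max Z$, consider the subcoalgebra
\[
C_\m = \bigcup_{i \geq 1} (R/\m^i R)^* \subseteq R^\circ.
\]
The next lemma is the Chinese Remainder Theorem in dual form. It is known~\cite[Propositions~2.17 and~4.11]{Rey}, and we include the short proof. Below, $\m$ always denotes a maximal ideal of $Z$.

\begin{lemma}\label{lem:sum}
With notation as above, the following hold.
\begin{enumerate}
\item $R^\circ = \bigoplus_\m C_\m$, and $(R/I)^* \subseteq \bigoplus_{\m \supseteq I \cap Z} C_\m$ for each $I \in \F(R)$.
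\item $\Dist(U) \cong \bigoplus_{\m \in U} \dirlim_i \, (Z/\m^i)^*$ for each open subscheme $U \subseteq \Spec Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider ideals $J = (\m_1 \cdots \m_s)^i$, where the $\m_j \in \Max Z$ are distinct. We have $Z/J \cong \prod_j Z/\m_j^i$, and therefore $(R/JR)^* = \bigoplus_j (R/\m_j^i R)^*$. In particular, the sum of the $C_\m$ is direct.

(1) If $I \in \F(R)$, then $Z/(I \cap Z)$ has finitely many maximal ideals and nilpotent radical. So $I \supseteq JR$ for some such $J$ with every $\m_j \supseteq I \cap Z$. Both claims follow.

(2) A closed subscheme of $U$ that is finite over $k$ is a finite disjoint union of spectra of finite-dimensional local algebras. It therefore lies in $\Spec(Z/J)$ for some such $J$ with every $\m_j \in U$. These are themselves finite closed subschemes of $U$, so they are cofinal in the limit defining $\Dist(U)$.
\end{proof}

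\section{The Azumaya summand}\label{sec:azumaya}

It remains to understand $C_\m$ according to whether or not $\m$ lies in $U_R$. Both cases will follow from one lemma.

\subsection{Central elements from Cramer's rule}

Recall that if $\det$ is the determinant with respect to a basis of an $n$-dimensional vector space, then any vectors $v_1, \dots, v_n, y$ satisfy
\begin{equation}\label{eq:cramer}
\det(v_1, \dots, v_n)\, y = \sum_{i=1}^n \det(v_1, \dots, \underset{i}{y}, \dots, v_n)\, v_i,
\end{equation}
where the marked entry replaces $v_i$.

\begin{lemma}\label{lem:cramer}
Let $M$ be a regular maximal ideal of $R$. There are elements $b_1, \dots, b_n \in R$ forming a $K$-basis of $Q$, and an element $z \in N \cap Z$, such that
\[
z \notin M \qquad \text{and} \qquad zR \subseteq Zb_1 \oplus \cdots \oplus Zb_n.
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $M$. Lift the matrix units $E_{st}$ of $R/M \cong \M_d(k)$ to elements $b_{st} \in R$, and put $f_{st}(x) = \sum_u b_{us} x b_{tu}$. Numbering the pairs $(s,t)$ from $1$ to $n$, we have $f_i(b_j) \equiv \delta_{ij}$. The map $D \colon Q^n \to Q$ given by
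\[
D(x_1, \dots, x_n) = \sum_{\sigma \in S_n} \sgn(\sigma)\, f_1(x_{\sigma(1)}) \cdots f_n(x_{\sigma(n)})
\]
is $K$-multilinear and alternating. It is a noncommutative polynomial with coefficients in $R$, so it sends $R^n$ into $R$ and induces an alternating $k$-multilinear map on every quotient algebra of $R$.

Set $w = D(b_1, \dots, b_n)$. Then $w \equiv 1$, so $w \neq 0$ and the $b_i$ are $K$-linearly independent. Hence they form a basis of $Q$. If $\det \colon Q^n \to K$ is the determinant in this basis, then $D(x_1, \dots, x_n) = \det(x_1, \dots, x_n)\, w$.

Given $x_1, \dots, x_n \in R$, apply~\eqref{eq:cramer} with $v_i = wx_i$ and $y = 1$ to get
\begin{equation}\label{eq:key}
\det(wx_1, \dots, wx_n) = \sum_{i=1}^n D(wx_1, \dots, \underset{i}{1}, \dots, wx_n)\, x_i.
\end{equation}
The left side lies in $K$ and the right side lies in $R$, so both lie in $Z$.

In particular, $z := \det(wb_1, \dots, wb_n) \in Z$. Since $zw = D(wb_1, \dots, wb_n) \equiv D(b_1, \dots, b_n) \equiv 1$, we have $z \notin M$. If $r = \sum \lambda_i b_i \in R$ with $\lambda_i \in K$, then
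\[
z\lambda_i = \det(wb_1, \dots, \underset{i}{wr}, \dots, wb_n) \in Z
\]
by~\eqref{eq:key}. Thus $zR \subseteq \bigoplus Zb_i$.

Finally, let $M'$ be any maximal ideal of $R$ with $z \notin M'$. Then $z$ is a nonzero scalar in $R/M'$, so the $b_i$ span $R/M'$ and $\dim_k R/M' \leq n$. By~\eqref{eq:key}, the alternating map $D$ does not vanish on $R/M'$, so $\dim_k R/M' \geq n$. Therefore $M'$ is regular, which proves that $z \in N$.
\end{proof}

\subsection{Decomposing the finite dual}

We can now describe the algebras $R/\m^i R$. The second paragraph of the proof of~(2) is the classical idempotent argument mentioned in Section~\ref{sec:intro}.

\begin{lemma}\label{lem:local}
Let $\m \in \Max Z$.
\begin{enumerate}
\item If $\m \notin U_R$, then each ideal $\m^i R$ contains a power of $N$.
\item If $\m \in U_R$, then $C_\m \cong \M^d \otimes \dirlim_i \, (Z/\m^i)^*$.
\end{enumerate}
\end{lemma}

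\begin{proof}
(1) Any maximal ideal of $R$ containing $\m^i R$ contains $\m \supseteq N \cap Z$, so it is non-regular by Lemma~\ref{lem:cramer}. Hence $N$ maps into the Jacobson radical of the finite-dimensional algebra $R/\m^i R$, which is nilpotent.

(2) Choose a maximal ideal $M$ with $M \cap Z = \m$. It does not contain $N$, so it is regular. Take $b_1, \dots, b_n$ and $z \notin \m$ as in Lemma~\ref{lem:cramer}. Then the $b_j$ are a basis of $R_\m$ over $Z_\m$, and hence of each $R/\m^i R$ over $Z/\m^i$. They are therefore a basis of $\widehat{R} = \invlim R/\m^i R$ over the complete local ring $\widehat{Z} = \invlim Z/\m^i$, and $\widehat{R}/\m^i\widehat{R} = R/\m^i R$. Comparing dimensions gives $R/\m R = R/M \cong \M_d(k)$.

Lift $E_{11}$ to an idempotent $e \in \widehat{R}$. (Iterating $a \mapsto 3a^2 - 2a^3$ on any lift converges to one: each step changes $a$ by a multiple of $u = a^2 - a$, and replaces $u$ with $u^2(4u-3)$.) The left ideal $P = \widehat{R}e$ is a direct summand of $\widehat{R}$, so it is free over the local ring $\widehat{Z}$. Its rank is $d$, since $P/\m P \cong \M_d(k)E_{11}$. Left multiplication gives an algebra homomorphism
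\[
\widehat{R} \to \End_{\widehat{Z}}(P) \cong \M_d(\widehat{Z})
\]
between free $\widehat{Z}$-modules of rank $n$. Modulo $\m$ it is the action of $\M_d(k)$ on column vectors, which is bijective. So its determinant is a unit, and it is an isomorphism. Reducing modulo $\m^i$ gives isomorphisms $R/\m^i R \cong \M_d(k) \otimes Z/\m^i$ that are compatible as $i$ varies. Dualize and take the direct limit.
\end{proof}

The decomposition of~\cite[Theorem~4.3]{Rey} follows by sorting the summands $C_\m$.

\begin{theorem}\label{thm:main}
Suppose that $k$ is algebraically closed and that the $k$-algebra $R$ satisfies~\textnormal{(\textbf{H})}. Write $d$ for its PI~degree, $N$ for the intersection of its non-regular maximal ideals, and $U_R$ for its Azumaya subscheme. Then, as coalgebras,
\[
R^\circ \cong \dirlim_{i \geq 1} \, (R/N^i)^\circ \oplus \bigl(\M^d \otimes \Dist(U_R)\bigr).
\]
\end{theorem}

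\begin{proof}
By Lemma~\ref{lem:sum}(1) we have
\[
R^\circ = \bigoplus_{\m \notin U_R} C_\m \ \oplus \bigoplus_{\m \in U_R} C_\m.
\]
The second summand is isomorphic to $\M^d \otimes \Dist(U_R)$ by Lemmas~\ref{lem:local}(2) and~\ref{lem:sum}(2).

The first summand lies in $\dirlim \, (R/N^i)^\circ = \bigcup_i (R/N^i)^\circ$ by Lemma~\ref{lem:local}(1). For the reverse inclusion, suppose that $I \in \F(R)$ contains $N^i$. Every $\m \supseteq I \cap Z$ contains $(N \cap Z)^i$ and so lies outside $U_R$. Hence $(R/I)^*$ lies in the first summand by Lemma~\ref{lem:sum}(1).
\end{proof}

\subsection{Further discussion}

The proof above never used the notion of an Azumaya algebra. Recall that an algebra $A$ over a commutative local ring $B$ is \emph{Azumaya} if it is free of finite positive rank and the natural map $A \otimes_B A^{\mathrm{op}} \to \End_B(A)$ is bijective. The known description of the closed points of $U_R$, which is an input in~\cite{Rey}, comes out here as a by-product.

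\begin{corollary}
For $\m \in \Max Z$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\m \in U_R$;
\item $R_\m$ is an Azumaya algebra over $Z_\m$;
\item $R/\m R \cong \M_d(k)$.
\end{enumerate}
If these hold for every $\m$, then $R^\circ \cong \M^d \otimes \Dist(\Spec Z)$.
\end{corollary}

\begin{proof}
(a)$\implies$(b): The proof of Lemma~\ref{lem:local}(2) shows that $R_\m$ is free of rank $n$ with $R/\m R \cong \M_d(k)$. So the natural map above is a map of free $Z_\m$-modules of rank $n^2$ that is bijective modulo $\m$, and hence is bijective.

(b)$\implies$(c): The rank of $R_\m$ is $\dim_K Q = n$. Thus $R/\m R$ has dimension $n$, and its left and right multiplications generate all of its linear endomorphisms. It is therefore simple, and isomorphic to $\M_d(k)$.

(c)$\implies$(a): Apply Lemma~\ref{lem:cramer} to the regular maximal ideal $\m R$.

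If every $\m$ lies in $U_R$, then $N \cap Z = Z$. So $N = R$ and $U_R = \Spec Z$, and the last claim follows from Theorem~\ref{thm:main}.
\end{proof}

When $Z$ is normal, the reduced trace maps $R$ into $Z$, and central elements that detect the Azumaya locus can be obtained from discriminants~\cite{BY}. Under~(\textbf{H}) alone, the reduced trace may take values outside $Z$. Identity~\eqref{eq:key} avoids this problem because its right-hand side is computed entirely within $R$.

\begin{thebibliography}{BGor01}

\bibitem[AG60]{AG}
M.~Auslander and O.~Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. \textbf{97} (1960), 367--409.

\bibitem[Ami75]{Ami}
S.~A. Amitsur, \emph{Identities and linear dependence}, Israel J. Math. \textbf{22} (1975), 127--137.

\bibitem[Art69]{Art}
M.~Artin, \emph{On Azumaya algebras and finite dimensional representations of rings}, J. Algebra \textbf{11} (1969), 532--563.

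\bibitem[Azu51]{Azu}
G.~Azumaya, \emph{On maximally central algebras}, Nagoya Math. J. \textbf{2} (1951), 119--150.

\bibitem[BG97]{BG97}
K.~A. Brown and K.~R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra \textbf{198} (1997), 240--265.

\bibitem[BG02]{BG02}
K.~A. Brown and K.~R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, Basel, 2002.

\bibitem[BGor01]{BGor}
K.~A. Brown and I.~Gordon, \emph{The ramification of centres: Lie algebras in positive characteristic and quantised enveloping algebras}, Math. Z. \textbf{238} (2001), 733--779. Numbering follows arXiv:math/9911234.

\bibitem[Bra82]{Bra}
A.~Braun, \emph{On Artin's theorem and Azumaya algebras}, J. Algebra \textbf{77} (1982), 323--332.

\bibitem[BY18]{BY}
K.~A. Brown and M.~T. Yakimov, \emph{Azumaya loci and discriminant ideals of PI algebras}, Adv. Math. \textbf{340} (2018), 1219--1255.

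\bibitem[HS69]{HS}
R.~G. Heyneman and M.~E. Sweedler, \emph{Affine Hopf algebras. I}, J. Algebra \textbf{13} (1969), 192--241.

\bibitem[Kha79]{Kha}
V.~K. Kharchenko, \emph{A remark on central polynomials} (Russian), Mat. Zametki \textbf{26} (1979), 345--346.

\bibitem[LB12]{LB}
L.~Le~Bruyn, \emph{Representation stacks, D-branes and noncommutative geometry}, Comm. Algebra \textbf{40} (2012), 3636--3651.

\bibitem[MR01]{MR}
J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, revised ed., Graduate Studies in Mathematics, vol.~30, Amer. Math. Soc., Providence, RI, 2001.

\bibitem[Pro72]{Pro}
C.~Procesi, \emph{On a theorem of M.~Artin}, J. Algebra \textbf{22} (1972), 309--315.

\bibitem[Raz73]{Raz}
Yu.~P. Razmyslov, \emph{On a problem of Kaplansky} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 483--501.

\bibitem[Rey24]{Rey}
M.~L. Reyes, \emph{The finite dual coalgebra as a quantization of the maximal spectrum}, arXiv:2111.07081, version dated January 26, 2024.

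\bibitem[Row74]{Row}
L.~H. Rowen, \emph{On rings with central polynomials}, J. Algebra \textbf{31} (1974), 393--426.

\bibitem[Tak74]{Tak}
M.~Takeuchi, \emph{Tangent coalgebras and hyperalgebras. I}, Japan. J. Math. \textbf{42} (1974), 1--143.

\end{thebibliography}

\end{document}
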